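\documentclass{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\smatn{\mathbb S_n(\mathbb R)}
\def\smatng{\mathbb S_n(\mathbb R^g)}
\def\hmatng{\mathbb H_n^g}
\def\Rx{\mathbb R\langle x \rangle}
\def\eps{\epsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[One convex sublevel set]{Free Polynomials with One Convex Sublevel Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $p$ be a symmetric polynomial of degree $d$ in freely
 non-commuting variables, and let $A$ be a symmetric $n\times n$ matrix
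 which is not a multiple of the identity. We show that if
 $n\ge \lfloor d/2\rfloor+2$ and the one set $\{X: A-p(X)\succ 0\}$ is
 convex, nonempty and proper, then $p$ is a convex polynomial of degree
 at most two. The bound on $n$ is sharp and does not involve the number
 of variables. The theorem of Balasubramanian and McCullough on
 quasi-convex polynomials, which assumes convexity for all $n$ and all
 positive definite $A$, follows. For multiples of the identity the
 conclusion is false, but if $\{X:\lambda I-p(X)\succ0\}$ is convex in
 all sizes, then it is also a sublevel set of a convex quadratic.
\end{abstract}

\maketitle

\section{Introduction}

Fix freely non-commuting variables $x=(x_1,\dots,x_g)$. An element of
the free algebra $\Rx$ is written $p=\sum p_w w$, where $w$ runs over
words in $x$. The length of $w$ is $|w|$ and its reversal is $w^*$.
The polynomial $p$ is {\it symmetric} when $p_w=p_{w^*}$ for all $w$.

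Write $\smatn$ for the real symmetric $n\times n$ matrices and
$\smatng$ for the $g$-tuples of them. A symmetric $p$ maps $\smatng$
into $\smatn$, and each $A\in\smatn$ gives a sublevel set
\[
 \cD(A)=\cD_p(A)=\{X\in\smatng : A-p(X)\succ 0\}.
\]
If $p(0)=0$ and $A\succ0$, then $0\in\cD(A)$, and $\cC(A)$ will denote
the connected component of $\cD(A)$ containing $0$. Of course
$\cC(A)=\cD(A)$ when $\cD(A)$ is convex. A {\it convex quadratic} is a
polynomial of the form
\begin{equation}
 \label{eq:quad}
  \ell(x)+\sum_j s_j(x)^2,
\end{equation}
where $\ell$ and the finitely many $s_j$ are homogeneous linear
polynomials, possibly zero. All of its sublevel sets are convex.

Balasubramanian and McCullough \cite[Theorem 1.1]{BM} proved a
converse. If $p$ is symmetric, $p(0)=0$, and $\cD(A)$ is convex for
every $n$ and every positive definite $A\in\smatn$, then $p$ is a
convex quadratic unless $-p$ is a sum of hermitian squares. Our main
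result is that one matrix $A$, of size about half the degree, is
enough.

\begin{theorem}
 \label{thm:main}
 Let $p\in\Rx$ be symmetric of degree $d$ with $p(0)=0$, and let
 \[
   n\ge \lfloor d/2\rfloor+2 .
 \]
 Let $A\in\smatn$ be positive definite and not a multiple of the
 identity. If $\cC(A)$ is convex, then either $\cC(A)=\smatng$ or $p$
 is a convex quadratic.
\end{theorem}

\begin{remark}
 To recover the result of \cite{BM}, suppose $-p$ is not a sum of
 squares. By \cite{H,M}, some $p(X)$ has a positive eigenvalue. Enlarge
 $X$ by a zero direct summand until $n\ge\lfloor d/2\rfloor+2$, and
 apply Theorem \ref{thm:main} to one small non-scalar $A\succ0$.
\end{remark}

\begin{remark}
 If $\cD(A)$ is convex and nonempty, the assumptions $p(0)=0$ and
 $A\succ0$ can be dropped. Take $A$ diagonal and average a point of
 $\cD(A)$ over its conjugates by diagonal sign matrices. The result is
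 a diagonal tuple in $\cD(A)$. Its entry $\xi\in\R^g$ at the least
 eigenvalue of $A$ satisfies $A\succ p(\xi)I$. Now replace $p$ by
 $p(x+\xi)-p(\xi)$ and $A$ by $A-p(\xi)I$.
\end{remark}

The size in Theorem \ref{thm:main} is optimal in every degree $d\ge3$,
and no choice of $A$ improves it.

\begin{theorem}
 \label{thm:sharp}
 Let $d\ge3$ and $n=\lfloor d/2\rfloor+1$. There is a polynomial $p$ of
 degree $d$ in one variable, with $p(0)=0$, such that $\cC(A)$ is
 bounded and convex for every $A\in\smatn$ with $0\prec A\preceq I$.
 If $d$ is even, then moreover $\cC(A)=\cD(A)$ for these $A$.
\end{theorem}

Multiples of the identity have to be excluded from Theorem
\ref{thm:main}, since $X^4\prec I$ if and only if $X^2\prec I$. In this
example the set is still described by a convex quadratic. That is
always so when the set is convex in all sizes.

\begin{theorem}
 \label{thm:scalar}
 Let $p\in\Rx$ be symmetric with $p(0)=0$, and let $\lambda>0$. If
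 $\cD_p(\lambda I_n)$ is convex for every $n$, then there is a convex
 quadratic $q$ such that $\cD_p(\lambda I_n)=\cD_q(\lambda I_n)$ for
 every $n$.
\end{theorem}

\subsection{Related results and remarks}
Helton and McCullough showed that matrix convex polynomials have degree
at most two \cite{HM04}, and that bounded convex free basic
semialgebraic sets are given by linear matrix inequalities \cite{HM12}.
The closest successors of \cite{BM} are the following.

Dym, Helton and McCullough \cite[Theorem 1.2]{DHM17} extend \cite{BM},
under additional hypotheses, to matrix-valued polynomials. They assume
convexity for all $A\prec\gamma I$. Helton, Klep, McCullough and
Vol\v ci\v c \cite[Theorem 1.5]{HKMV} show that $p$ is a convex
quadratic if $1-p$ is irreducible over $\C$ and the closures of the
sets $\cC(I_n)$ are all convex and not all equal to the whole space.
Vol\v ci\v c \cite[Theorem 5.4]{V} replaces irreducibility by
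convexity for all scalar levels $\lambda$ in an interval $(0,\eps)$,
and finds that then $-p$ is a sum of squares or $p$ is a polynomial in
a convex quadratic.

Each of these results assumes convexity in all sizes, and each uses
either infinitely many levels or irreducibility. Theorem \ref{thm:main}
uses one level in one size and makes no algebraic assumption on $p$.
It concerns scalar-valued polynomials and non-scalar levels, so it does
not contain those three results.

Theorem \ref{thm:scalar} treats one scalar level without
irreducibility, and its proof relies on \cite[Theorem 1.1]{HKMV}. We
have not determined how many sizes it really needs. It does need
convexity of the whole sublevel set. For instance, if $a=2+x_1$,
$b=2+x_2$ and $p=6+a-aba$, then $\cC(6I_n)$ is the convex set where
$a(X)\succ0$ and $b(X)\succ a(X)^{-1}$, and for $n=1$ its boundary is a
branch of a hyperbola. See \cite[Section 5]{HKMV} for related examples.

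In one variable, Hansen and Tomiyama \cite{HT} proved that a polynomial
of degree $d\ge3$ can be matrix convex of order $n$ on a bounded
interval exactly when $d\ge2n$. Theorems \ref{thm:main} and
\ref{thm:sharp} say that for convexity of one non-scalar sublevel set
the threshold is $d\ge 2n-2$, in any number of variables.

The matrices $A$ in Theorem \ref{thm:sharp} are bounded. If all
positive definite $A$ are used, as in \cite{BM}, then no relation
between size and degree is needed.

\begin{theorem}
 \label{thm:fixed}
 Fix $n\ge2$. For a symmetric $p\in\Rx$ with $p(0)=0$, the following
 two conditions are equivalent.
 \begin{enumerate}[(i)]
  \item $\cD(A)$ is convex for every positive definite $A\in\smatn$.
  \item Either $p(X)\preceq0$ for all $X\in\smatng$, or $p$ agrees on
   $\smatng$ with a convex quadratic.
 \end{enumerate}
\end{theorem}

The example $p=x^4$ shows that this fails for $n=1$.

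\subsection{Reader's guide}
Sections \ref{sec:scalar} and \ref{sec:small} treat the two cases left
out of Theorem \ref{thm:main}, proving Theorems \ref{thm:scalar} and
\ref{thm:sharp}. Nothing later depends on them. Section
\ref{sec:derivs} sets up derivatives and difference operators and
contains the short proof of Theorem \ref{thm:fixed}. In Section
\ref{sec:boundary} we construct tridiagonal boundary points and obtain
from them a positive semidefinite quadratic form. A null vector of
this form yields Theorem \ref{thm:main} in Section \ref{sec:null}.

%--------------------------

\section{The Scalar Case}
\label{sec:scalar}

Let $\hmatng$ be the space of $g$-tuples of complex hermitian
$n\times n$ matrices. For a tuple $T=(T_1,\dots,T_g)$ of operators on a
finite dimensional space put $T(x)=\sum T_jx_j$ and
$T(X)=\sum T_j\otimes X_j$. Let $\cK_n(T)$ be the component of $0$ in
$\{X\in\hmatng:\det(I-T(X))\ne0\}$. We use the following form of
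\cite[Theorem 1.1]{HKMV}.

\begin{proposition}
 \label{prop:hkmv}
 Suppose $\cK_n(T)$ is convex for every $n$. Let $\hat T$ be the direct
 sum of those composition factors of $T$ over $\C$ which are similar to
 tuples of hermitian matrices, each taken in hermitian form. Then
 \[
  \cK_n(T)=\{X\in\hmatng: I-\hat T(X)\succ0\}\quad\text{for every } n.
 \]
\end{proposition}

The cited theorem concerns a matrix polynomial $F(z,z^*)$ with
$F(0)=I$. It says that if the closure of the component of $0$ in
$\{\det F\ne0\}$ is convex in all sizes, then it is cut out by those
irreducible blocks of a minimal realization of $F^{-1}$ which are
similar to hermitian pencils. Take $F=I-T(z+z^*)$. The pencil of a
minimal realization of $F^{-1}=I+F^{-1}T(z+z^*)$ is a subquotient of
$F$, and any further hermitian composition factors of $F$ are positive
definite on the component in any case. Taking interiors gives the
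proposition.

The next lemma is a standard symmetric linearization; compare
\cite{HMV}. Item (ii) records that $T$ is a rank one perturbation of a
jointly nilpotent tuple, a property exploited in \cite{HKV,HKMV}.
Signature means the number of positive squares minus the number of
negative squares.

\begin{lemma}
 \label{lem:lin}
 Let $f\in\Rx$ be symmetric with $f(0)=1$. There are a finite
 dimensional real space $V$, a nondegenerate symmetric bilinear form
 $[\cdot,\cdot]$ on $V$, and a tuple $T$ of operators self-adjoint for
 this form, with the following properties.
 \begin{enumerate}[(i)]
  \item For $X\in\hmatng$ we have $\det(I-T(X))=\det f(X)$, and the
   hermitian form $[(I-T(X))\,\cdot,\cdot]$ on $V\otimes\C^n$ has the
   same nullity and signature as $f(X)$.
  \item There are a hyperplane $\Gamma\subset V$ and subspaces
   $0=V_0\subset\dots\subset V_r=V$ such that
   $T_j(V_i\cap\Gamma)\subset V_{i-1}$ for all $i\ge1$ and all $j$.
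 \end{enumerate}
\end{lemma}

\begin{proof}
 On the polynomials of degree at most $\deg f$, with the words as an
 orthonormal basis, let $S_j$ be left multiplication by $x_j$ followed
 by truncation. The $S_j$ are jointly nilpotent, and
 $f=b^*(I-S(x))^{-1}a$, where the vectors $a$ and $b$ are the
 polynomials $1$ and $f$. Put
 \[
  J=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
  G_j=\begin{pmatrix}0&S_j^*\\ S_j&0\end{pmatrix},\qquad
  e=\frac1{\sqrt2}\begin{pmatrix}b\\ a\end{pmatrix}.
 \]
 Since $f$ is symmetric, $f=e^*(J-G(x))^{-1}e$. So $f$ is a Schur
 complement of
 \[
  M(x)=\begin{pmatrix}G(x)-J&e\\ e^*&0\end{pmatrix},
 \]
 and $M(X)$ is congruent, by a matrix of determinant one, to
 $(G(X)-J\otimes I)\oplus f(X)$. The first summand has constant nonzero
 determinant and signature zero. With $\gamma=(Je,1)$ we have
 $M(0)^{-1}=(-J\oplus0)+\gamma\gamma^*$. Define
 \[
  [u,v]=\langle M(0)^{-1}u,v\rangle,\qquad T_j=-(G_j\oplus0)M(0)^{-1}.
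 \]
 Then $I-T(x)=M(x)M(0)^{-1}$, and the form in (i) is congruent to
 $M(X)$. This proves (i). On $\Gamma=\gamma^\perp$ the $T_j$ agree with
 the jointly nilpotent operators $G_jJ\oplus0=S_j^*\oplus S_j\oplus0$.
 For (ii), let $V_i$ be the common kernel of all products of $i$ of
 these operators.
\end{proof}

\begin{lemma}
 \label{lem:forms}
 Let $\cQ$ be a vector space of quadratic forms on $\R^k$, each having
 at most one positive square. Then either all forms in $\cQ$ vanish on
 a common hyperplane, or the common kernel of their matrices has
 codimension two.
\end{lemma}

\begin{proof}
 As $\cQ=-\cQ$, each form has at most one negative square, and so has
 rank at most two. If none has rank two, then $\dim\cQ\le1$ and the
 first alternative holds. Otherwise choose coordinates in which
 $2w_1w_2\in\cQ$. Its matrix is $E\oplus0$, where
 $E=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let
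 $\left(\begin{smallmatrix}P&R\\R^*&S\end{smallmatrix}\right)$ be the
 matrix of any $Q\in\cQ$. The rank condition on $Q+2tw_1w_2$ gives, for
 large $t$,
 \[
  S=R^*(P+tE)^{-1}R=t^{-1}R^*ER-t^{-2}R^*EPER+\cdots .
 \]
 Hence $S$, $R^*ER$ and $R^*EPER$ vanish. From $R^*ER=0$, one of the
 two rows of $R$ is zero. If the first row is nonzero, then $R^*EPER=0$
 gives $P_{22}=0$, and $w_1$ divides $Q$. Likewise $w_2$ divides $Q$ if
 the second row is nonzero. If $R=0$, then $Q$ involves only $w_1$ and
 $w_2$. Thus $\cQ$ is a union of three subspaces, and so equals one of
 them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
 We may take $\lambda=1$. Put $f=1-p$ and
 $\cE_n=\{X\in\hmatng: f(X)\succ0\}$. The usual embedding of complex
 $n\times n$ matrices in real $2n\times2n$ matrices shows that $\cE_n$
 is convex. Let $V$ and $T$ be as in Lemma \ref{lem:lin}.

 \smallskip\noindent{\it Step 1: reduction to a semisimple tuple.}
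 Let $N$ be a maximal $T$-invariant subspace of $V$ on which
 $[\cdot,\cdot]$ vanishes. Let $T'$ be the tuple induced on
 $V'=N^\perp/N$, where $\perp$ refers to $[\cdot,\cdot]$. If
 $U\subset V'$ is invariant, so is $U^\perp$, and $U\cap U^\perp=0$ by
 maximality. Hence $T'$ is semisimple. Since $V/N^\perp$ is dual to
 $N$,
 \begin{equation}
  \label{eq:det}
  \det f(X)=\det(I-T'(X))\,\big|\det(I-T|_N(X))\big|^2 .
 \end{equation}
 In particular $\cE_n\subset\cK_n(T')$.

 Suppose $f(X)$ is invertible. Then $N\otimes\C^n$ is isotropic for the
 nondegenerate form $[(I-T(X))\,\cdot,\cdot]$, and its orthogonal
 complement for this form is $N^\perp\otimes\C^n$. Passing to the
 quotient does not change the signature, so $f(X)$ has the signature of
 $[(I-T'(X))\,\cdot,\cdot]$. The latter is constant on $\cK_n(T')$ and
 equals $n$ at $X=0$. Therefore $\cE_n$ is dense in the open set
 $\cK_n(T')$. An open convex set is the interior of its closure, so
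 $\cK_n(T')=\cE_n$.

 The complexification of $T'$ is semisimple as well. The sum of its
 irreducible subspaces on which it is similar to a hermitian tuple is
 stable under complex conjugation, so it equals $W\otimes\C$ for an
 invariant $W\subset V'$. It carries an inner product making the $T_j'$
 self-adjoint. The real part is an inner product on $W$ for which the
 $B_j=T_j'|_W$ are symmetric. By Proposition \ref{prop:hkmv},
 \begin{equation}
  \label{eq:lmi}
  \cE_n=\{X\in\hmatng: I-B(X)\succ0\}.
 \end{equation}
 If $W=0$, take $q=0$. Assume from now on that $W\ne0$.

 \smallskip\noindent{\it Step 2: for $\xi\in\R^g$, the operator
 $B(\xi)$ has at most one positive eigenvalue, counting multiplicity.}
 Let $\mu>0$ be an eigenvalue. By Lemma \ref{lem:lin}(i) with $n=1$,
 the operator $T(\xi)$ has just one Jordan block for $\mu$. The same
 then holds for its subquotient $T'(\xi)$. As $B(\xi)$ is a
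 diagonalizable direct summand of $T'(\xi)$, the eigenvalue $\mu$ of
 $T'(\xi)$ is algebraically simple. By \eqref{eq:det}, the polynomial
 $t\mapsto f(t\xi)$ changes sign at $1/\mu$. But $\{t:f(t\xi)>0\}$ is
 an interval containing $0$, so $1/\mu$ is its right endpoint.

 \smallskip\noindent{\it Step 3: the forms $\langle B(\xi)w,w\rangle$
 vanish on a common hyperplane of $W$.}
 By Step 2 and Lemma \ref{lem:forms}, we may assume that the orthogonal
 complement $W_0$ of $\bigcap\ker B_j$ in $W$ has dimension two. Let
 $U\subset N^\perp$ be the preimage of $W$, and let $\pi:U\to W_0$ be
 the natural surjection, so that $\pi T_j=B_j\pi$. Take the least $i$
 with $\pi(U\cap V_i)=W_0$. Then $\pi(U\cap V_i\cap\Gamma)$ contains a
 vector $v\ne0$, and by Lemma \ref{lem:lin}(ii) every $B_jv$ lies in
 the proper subspace $\pi(U\cap V_{i-1})$. So there is a nonzero
 $v'\in W_0$ with $\langle B_jv,v'\rangle=0$ for all $j$.

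 If $v$ and $v'$ are parallel, the forms vanish on the hyperplane
 $\R v+\bigcap\ker B_j$. Otherwise they are diagonal in the basis
 $v,v'$ of $W_0$. None is definite on $W_0$, so they are all multiples
 of one form, which is a product of two real linear forms. This proves
 the claim.

 \smallskip
 In a suitable orthonormal basis of $W$ we now have
 \[
  B(x)=\begin{pmatrix}\ell(x)&s(x)^*\\ s(x)&0\end{pmatrix},
 \]
 with $\ell$ a linear polynomial and $s$ a column of linear polynomials
 $s_j$. A Schur complement in \eqref{eq:lmi} shows that
 $q=\ell+\sum s_j^2$ has the required property.
\end{proof}

%--------------------------

\section{The Case of Small Matrices}
\label{sec:small}

In this section $g=1$ and $p=\sum p_jx^j$. The polynomial of Theorem
\ref{thm:sharp} cannot be matrix convex of order $n$ on any interval
\cite{HT}. We arrange instead that $(\lambda-p)^{-1}$ is.

\begin{lemma}
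 \label{lem:hankel}
 For each $n\ge2$ there are a polynomial $p$ of degree $2n-2$ and a
 $\kappa>0$ such that $p/x^2$ is a polynomial which is strictly
 positive on $\R$, and
 \begin{equation}
  \label{eq:hankel}
  \big(p_{j+k}+\kappa\,p_jp_k\big)_{j,k=1}^n\succ0 .
 \end{equation}
\end{lemma}

\begin{proof}
 Let $\mu_j=\int_{-1}^1e^{(j-n)t}\,dt$. Then $\mu_j=\mu_{2n-j}$ and
 $\mu_0>\mu_1$. Given $\theta$, set
 \[
  p_j=\alpha+\cos((j-n)\theta)+\delta\mu_j,\qquad 0\le j\le 2n,
 \]
 where $\alpha$ and $\delta$ are determined by $p_0=p_1=0$. By symmetry
 $p_{2n-1}=p_{2n}=0$. Both $\alpha$ and $\delta$ are continuous in
 $\theta$, and
 \[
  \delta=\frac{2\sin((n-\frac12)\theta)\sin(\theta/2)}{\mu_0-\mu_1}.
 \]
 At $\theta_0=2\pi/(2n-1)$ we get $\delta=0$,
 $\alpha=\cos(\theta_0/2)>0$ and
 \[
  p_2=p_{2n-2}=\cos(\theta_0/2)-\cos(3\theta_0/2)>0.
 \]
 Moreover, summing geometric series, $p=\sum_{j=0}^{2n-2}p_jx^j$ then
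 vanishes at each $(2n-1)$-th root of unity other than $1$ and
 $e^{\pm i\theta_0}$. These $2n-4$ nonreal numbers are all the roots of
 $p/x^2$. Fix $\theta$ slightly less than $\theta_0$. Then
 $\alpha,\delta>0$, and $p/x^2$ still has degree $2n-4$ and is strictly
 positive on $\R$.

 For $z=(z_0,\dots,z_n)\in\R^{n+1}$ put $Z(t)=\sum z_jt^j$ and
 $\zeta=e^{-in\theta/2}Z(e^{i\theta})$. The form
 \[
  Q(z)=\sum_{j,k=0}^np_{j+k}z_jz_k
  =\alpha Z(1)^2+\operatorname{Re}(\zeta^2)
   +\delta\int_{-1}^1e^{-nt}Z(e^t)^2\,dt
 \]
 is positive definite on the subspace $\operatorname{Im}\zeta=0$, of
 codimension at most one. So $Q$ is not nonpositive on any
 two-dimensional subspace. Suppose $z\ne0$, $z_0=0$ and
 $\sum p_jz_j=0$. Then $z$ is $Q$-orthogonal to $(1,0,\dots,0)$, at
 which $Q$ vanishes. Hence $Q(z)>0$. Thus $(p_{j+k})_{j,k=1}^n$ is
 positive definite on the subspace $\sum p_jz_j=0$, and
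 \eqref{eq:hankel} holds for large $\kappa$.
\end{proof}

The passage from \eqref{eq:hankel} to convexity follows Kraus \cite{K}
and Hansen and Tomiyama \cite{HT}. Square brackets denote ordinary
divided differences.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
 Take $p$ and $\kappa$ from Lemma \ref{lem:hankel}. If $d=2n-1$, add to
 $p$ a nonzero multiple of $x^d$ small enough to preserve
 \eqref{eq:hankel}. Consider
 \[
  F_y(t,t')=p[t,y,t']+\kappa\,p[t,y]\,p[y,t'].
 \]
 For distinct $t_1,\dots,t_n$, the matrix $(F_y(t_j,t_k))$ is congruent
 to the matrix whose $(j,k)$ entry is the divided difference of $F_y$
 at $t_1,\dots,t_j$ in the first variable and at $t_1,\dots,t_k$ in the
 second. As $y$ and the $t_j$ tend to $0$, this matrix tends to the one
 in \eqref{eq:hankel}. So there is an open interval $J_0$ about $0$ on
 which $p\ge0$ and such that $(F_y(t_j,t_k))\succeq0$ for all
 $y,t_1,\dots,t_n\in J_0$.

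 Choose $0<\lambda\le1/\kappa$ so small that the component $J$ of $0$
 in $\{t\in\R:p(t)<\lambda\}$ is bounded and lies in $J_0$. If $d$ is
 even, we can also require $J=\{t:p(t)<\lambda\}$. On $J$ the function
 $r=1/(\lambda-p)$ is at least $\kappa$, and the Leibniz rule gives
 \[
  r[t,y,t']=r(t)\big(p[t,y,t']+r(y)\,p[t,y]\,p[y,t']\big)r(t').
 \]
 Hence $(r[t_j,y,t_k])\succeq0$ for all $y,t_1,\dots,t_n\in J$. For
 $X=\diag(t_1,\dots,t_n)$, $H\in\smatn$ and $v\in\R^n$,
 \[
  \frac{d^2}{ds^2}\Big|_{s=0}\langle r(X+sH)v,v\rangle
  =2\sum_{l}\sum_{j,k}r[t_j,t_l,t_k]\,H_{jl}v_j\,H_{kl}v_k\ge0 .
 \]
 Thus $r$ is matrix convex on the bounded convex set $\Sigma$ of those
 $X\in\smatn$ with spectrum in $J$.

 Let $0\prec A\preceq\lambda I$ and $K=(\lambda I-A)^{1/2}$. For
 $X\in\Sigma$ we have $A-p(X)=r(X)^{-1}-K^2$. Therefore
 \[
  \Sigma\cap\cD(A)=\{X\in\Sigma: Kr(X)K\prec I\},
 \]
 which is convex and contains $0$. No member of $\cD(A)$ has an
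 endpoint of $J$ as an eigenvalue, so $\Sigma\cap\cD(A)$ is open and
 closed in $\cD(A)$. It therefore equals $\cC(A)$. For even $d$ it is
 all of $\cD(A)$. Finally, replace $p$ by $p/\lambda$.
\end{proof}

%--------------------------

\section{Derivatives and Differences}
\label{sec:derivs}

From here on $p$ is symmetric and $p(0)=0$. The standard basis of
$\R^n$ is $e_1,\dots,e_n$ and the matrix units are $E_{kl}$. For
$\xi\in\R^g$ and a matrix $E$, the tuple $(\xi_1E,\dots,\xi_gE)$ is
written $\xi E$. The first two derivatives of $t\mapsto p(X+tH)$ at
$t=0$ are
\begin{equation}
 \label{eq:derivs}
 \begin{split}
  p'(X)[H]&=\sum_wp_w\sum_{w=ux_jv}u(X)H_jv(X),\\
  p''(X)[H]&=2\sum_wp_w\sum_{w=\tilde v^*x_iux_jv}
     \tilde v(X)^*H_iu(X)H_jv(X).
 \end{split}
\end{equation}
The inner sums run over all factorizations of $w$ of the indicated
shape.

The next proof begins by passing to the scalar functions
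$\langle p(X)\nu,\nu\rangle$. This is a familiar step for
vector-valued quasi-convex functions \cite{BBP}.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
 Only (i)$\Rightarrow$(ii) needs proof. Assume (i), and suppose some
 $p(X)$ with $X\in\smatng$ has a positive eigenvalue. For a unit vector
 $\nu\in\R^n$ let $\phi_\nu(X)=\langle p(X)\nu,\nu\rangle$. By
 orthogonal conjugation, the open set $\{\phi_\nu>0\}$ is nonempty for
 every $\nu$. For $a>0$ the set $\{\phi_\nu<a\}$ is the increasing
 union, as $t\to\infty$, of the sets $\cD(a\nu\nu^*+t(I-\nu\nu^*))$. So
 it is convex.

 Suppose $\phi_\nu\le0$ on a subspace $\cN$ of $\smatng$. An open
 convex set containing $\cN$ is invariant under translation by $\cN$.
 Applying this to each $\{\phi_\nu<a\}$, we see that
 \begin{equation}
  \label{eq:translate}
  \phi_\nu(X+H)=\phi_\nu(X),\qquad H\in\cN,
 \end{equation}
 whenever $\phi_\nu(X)>0$. Since $\phi_\nu$ is a polynomial,
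 \eqref{eq:translate} holds for all $X$.

 This applies to $\cN=\{H:H_j\nu=0\text{ for all }j\}$. Let
 $H^k=\xi^kb_kb_k^*$ for $k=1,2,3$, where $\xi^k\in\R^g$ and
 $b_1,b_2,b_3\in\R^n$ are pairwise independent. By
 \eqref{eq:translate}, the quadratic form of the symmetric matrix
 $\partial_{H^1}\partial_{H^2}\partial_{H^3}p(X)$ vanishes on the three
 distinct hyperplanes $b_k^\perp$. Hence this matrix is zero. Since
 $n\ge2$, pairwise independent triples are dense, and the tuples
 $\xi bb^*$ span $\smatng$. So all third derivatives of $p$ vanish on
 $\smatng$. Thus $p$ agrees there with its part
 $\ell(x)+\sum P_{ij}x_ix_j$ of degree at most two, where $P$ is a
 symmetric $g\times g$ matrix.

 Suppose $\langle P\xi,\xi\rangle<0$. Take a unit vector $b\perp\nu$
 and $H=\xi(b\nu^*+\nu b^*)$. Then
 $\phi_\nu(tH)=t^2\langle P\xi,\xi\rangle$, contrary to
 \eqref{eq:translate} for $\cN=\R H$. So $P\succeq0$, and diagonalizing
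 $P$ gives the form \eqref{eq:quad}.
\end{proof}

\subsection{Bidiagonal tuples}
\label{sec:bidiag}
For $y,c\in\R^g$ define a linear map $R_{y,c}$ on $\Rx$ by
\[
 R_{y,c}\,w=\sum_{w=ux_jv}c_j\,v(y)\,u .
\]
It is linear in $c$. For $h\in\Rx$ and $\eta\in\R^g$, telescoping and
the product rule give
\begin{equation}
 \label{eq:R}
 (R_{y,\eta-y}h)(\eta)=h(\eta)-h(y),\qquad
 (R_{y,c}h)(y)=\langle\nabla h(y),c\rangle,
\end{equation}
where $\nabla h$ is the gradient of $h$ as a function on $\R^g$.

Let $y^1,\dots,y^n$ and $c^1,\dots,c^{n-1}$ be vectors in $\R^g$; the
superscripts are indices. Form the lower bidiagonal tuple
\[
 Y=\sum_{k=1}^ny^kE_{kk}+\sum_{k=1}^{n-1}c^kE_{k+1,k}
\]
and put $\omega_k(h)=\langle h(Y)e_1,e_k\rangle$. For a word $w$,
\begin{equation}
 \label{eq:omega}
 \begin{split}
 \omega_k(w)&=\sum u_k(y^k)\,c^{k-1}_{j_{k-1}}\,u_{k-1}(y^{k-1})\cdots
     c^1_{j_1}\,u_1(y^1)\\
 &=(R_{y^{k-1},c^{k-1}}\cdots R_{y^1,c^1}w)(y^k),
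 \end{split}
\end{equation}
the sum being over all factorizations
$w=u_kx_{j_{k-1}}u_{k-1}\cdots x_{j_1}u_1$. In particular
$\omega_k(w)=0$ if $|w|<k-1$.

For $\beta=(\beta^1,\dots,\beta^n)\in(\R^g)^n$ define
$z_\beta(x_jv)=\sum_k\beta^k_j\,\omega_k(v)$ and
\begin{equation}
 \label{eq:hbeta}
 h_\beta=\sum_wp_w\sum_{w=ux_jv}z_\beta(x_jv)\,u
  =\sum_{k=1}^nR_{y^k,\beta^k}R_{y^{k-1},c^{k-1}}\cdots R_{y^1,c^1}p .
\end{equation}
Finally, define a bilinear form on $(\R^g)^n$ by
\begin{equation}
 \label{eq:Phi}
 \Phi(\beta,\gamma)=\sum_wp_w\sum_{w=\tilde v^*x_iux_jv}
    z_\gamma(x_i\tilde v)\,u(y^n)\,z_\beta(x_jv).
\end{equation}
It is symmetric because $p$ is.

%--------------------------

\section{Tridiagonal Boundary Points}
\label{sec:boundary}

The set $\cC(A)$ is open, and $A-p(X)$ is positive semidefinite and
singular at each of its boundary points. Also
$\cC(UAU^*)=U\cC(A)U^*$ for orthogonal $U$. The following second order
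condition is a variant of \cite[Proposition 4.2]{BM} and of the relaxed
Hessian of \cite{DHM07}.

\begin{lemma}
 \label{lem:hess}
 Suppose $A\succ0$, the set $\cC(A)$ is convex, and $X$ is in its
 boundary. Suppose $(A-p(X))e_1=0$ and $A-p(X)\succeq\delta I$ on
 $e_1^\perp$, where $\delta>0$. If the functional
 $\Lambda(H)=\langle p'(X)[H]e_1,e_1\rangle$ on $\smatng$ is not zero,
 then
 \[
  \tfrac12\langle p''(X)[H]e_1,e_1\rangle
   +\delta^{-1}\|p'(X)[H]e_1\|^2\ge0
  \quad\text{whenever }\Lambda(H)=0.
 \]
\end{lemma}

\begin{proof}
 For $Z$ near $X$ the compression $Q(Z)$ of $A-p(Z)$ to $e_1^\perp$ is
 positive definite. Let $\sigma(Z)\in\R$ be its Schur complement. Near
 $X$ we have $\cD(A)=\{\sigma>0\}$. Since $\sigma(X)=0$ and
 $d\sigma(X)=-\Lambda\ne0$, some neighborhood of $X$ meets $\cD(A)$ in
 a connected set. That set meets $\cC(A)$ and so lies in it.

 If $\Lambda(H)=0$, then $b=p'(X)[H]e_1\in e_1^\perp$ and
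 \[
  \sigma(X+tH)=-t^2\Big(\tfrac12\langle p''(X)[H]e_1,e_1\rangle
    +\langle Q(X)^{-1}b,b\rangle\Big)+O(t^3).
 \]
 Were the expression in parentheses negative, both $X\pm tH$ would lie
 in $\cC(A)$ for small $t\neq0$, and hence so would $X$. It is therefore
 nonnegative, and $Q(X)^{-1}\preceq\delta^{-1}I$ finishes the proof.
\end{proof}

The next proposition is the heart of the argument. In its proof, two
distinct eigenvalues allow $A$ to be rotated so that $e_1$ becomes a
kernel vector at a tridiagonal tuple.

\begin{proposition}
 \label{prop:key}
 Let $n\ge3$. Suppose $A\in\smatn$ is positive definite and not a
 multiple of the identity, and $\cC(A)$ is convex and not all of
 $\smatng$. Then there are $y^1\in\R^g$, an open ball
 $\Omega\subset\R^g$ about $0$, and $\kappa>0$ such that
 \begin{equation}
  \label{eq:key}
  \Phi(\beta,\beta)+\kappa\,h_\beta(y^n)^2\ge0
 \end{equation}
 for all $y^2,\dots,y^n\in\Omega$, all $c^1,\dots,c^{n-1}\in\R^g$ and
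 all $\beta\in(\R^g)^n$.
\end{proposition}

\begin{proof}
 We may assume $A=\diag(a_1,\dots,a_n)$, where $a_1$ is the least
 eigenvalue and $a_2>a_1$.

 \smallskip\noindent{\it Step 1: the choice of $y^1$, $\Omega$ and
 $\kappa$.}
 Suppose $p<a_1$ on $\R^g$. By the spectral theorem, $\cC(A)$ then
 contains every tuple in which only one $X_j$ is nonzero. Such tuples
 have convex hull $\smatng$, a contradiction. So there is
 $y^1\in\R^g$ with $p(y^1)=a_1$ and $p(sy^1)<a_1$ for $0\le s<1$. Let
 $\Omega$ be a ball about $0$ on which $p<a_1/2$, and let
 $\kappa=4/a_1$.

 Fix the remaining $y^k$, the $c^k$ and $\beta$. The number
 $\omega_2(p)=(R_{y^1,c^1}p)(y^2)$ is linear in $c^1$. By \eqref{eq:R}
 it equals $p(y^2)-a_1\ne0$ when $c^1=y^2-y^1$. So it is nonzero for a
 dense set of $c^1$, and by continuity it suffices to prove
 \eqref{eq:key} when $\omega_2(p)\ne0$.

 \smallskip\noindent{\it Step 2: boundary points.}
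 Let
 \[
  X=X(s,\eps)=sy^1E_{11}+\sum_{k=2}^ny^kE_{kk}
     +\eps\sum_{k=1}^{n-1}c^k(E_{k+1,k}+E_{k,k+1}).
 \]
 With $\Delta=\diag(1,\eps,\dots,\eps^{n-1})$, we have
 $\Delta^{-1}X\Delta\to Y$ as $(s,\eps)\to(1,0)$ with $\eps\ne0$.
 Consequently, for every $h\in\Rx$,
 \begin{equation}
  \label{eq:scale}
  \eps^{1-k}\langle h(X)e_1,e_k\rangle\longrightarrow\omega_k(h).
 \end{equation}

 Let $\eta$ be the projection of $p(X)e_1$ onto $e_1^\perp$. Its $k$-th
 coordinate is a polynomial in $(s,\eps)$ divisible by $\eps^{k-1}$. So
 $\eta/\eps$ is a polynomial whose value at $(s,0)$ is a multiple of
 $e_2$, and whose value at $(1,0)$ is $\omega_2(p)e_2\neq 0$. Near
 $(1,0)$ we can therefore write $\eta=\tau\nu$, where the scalar $\tau$
 and the unit vector $\nu\in e_1^\perp$ are continuous in $(s,\eps)$,
 with $\tau(s,0)=0$ and $\nu(s,0)=e_2$.

 Let $U_1$ be the orthogonal matrix obtained by the Gram--Schmidt
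 process from $e_1,\nu,e_3,\dots,e_n$. Let $U_2$ be the rotation of the
 $(e_1,e_2)$-plane through the small angle $\theta$ determined by
 $(a_1-a_2)\sin\theta\cos\theta=\tau$, so that $U_2AU_2^*$ has $(2,1)$
 entry $\tau$. Then $U=U_1U_2$ is continuous near $(1,0)$, we have
 $U(s,0)=I$, and
 \[
  UAU^*e_1\in\R e_1+\eta .
 \]
 Thus $e_1$ is an eigenvector of $UAU^*-p(X)$. At $(1,0)$ the
 restriction of this matrix to $e_1^\perp$ is diagonal with entries
 $a_k-p(y^k)>a_1/2$. Hence the restriction is $\succeq(a_1/4)I$ near
 $(1,0)$.

 For $0\le s<1$ the segment from $0$ to $X(s,0)$ lies in $\cD(A)$, so
 $X(s,0)\in\cC(A)$. On the other hand $X(1,0)\notin\cD(A)$. Since
 $\cC(A)$ is open and convex, $X(s,0)$ is outside its closure for
 $s>1$. Fix a small $\rho>0$. For all sufficiently small $\eps>0$, the
 path
 \[
  s\mapsto U(s,\eps)^*X(s,\eps)U(s,\eps),\qquad 1-\rho\le s\le1+\rho,
 \]
 begins in $\cC(A)$ and ends outside it, and so meets the boundary. We
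 obtain a sequence $(s,\eps)\to(1,0)$, with $\eps>0$, along which $X$
 is in the boundary of the convex set $\cC(UAU^*)$. There $UAU^*-p(X)$
 is singular, so its eigenvalue at $e_1$ is zero. All limits below are
 taken along this sequence.

 \smallskip\noindent{\it Step 3: tangent directions.}
 Put
 \[
  H=\sum_{k=1}^{n-1}\eps^{1-k}\beta^k(E_{nk}+E_{kn})
     +\eps^{1-n}\beta^nE_{nn}.
 \]
 Let $v$ be a word. By \eqref{eq:scale}, the $n$-th coordinate of
 $H_jv(X)e_1$ tends to $z_\beta(x_jv)$, and for each $k$ the $k$-th
 coordinate is $O(\eps^{n-k})$. For any word $u$, the $k$-th coordinate
 of $u^*(X)e_1$ is $O(\eps^{k-1})$. So, with $\Lambda$ as in Lemma
 \ref{lem:hess}, formula \eqref{eq:derivs} gives
 $\Lambda(H)=O(\eps^{n-1})$.

 Let $K=E_{12}-E_{21}$ and $G_j=KX_j-X_jK$. The tuple $G$ is symmetric
 and stays bounded, and $p'(X)[G]=Kp(X)-p(X)K$. Hence
 \[
  \Lambda(G)=2\langle p(X)e_1,e_2\rangle=2\eps\,(\omega_2(p)+o(1)),
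 \]
 which is eventually nonzero. The tuple
 $\tilde H=H-(\Lambda(H)/\Lambda(G))\,G$ satisfies
 $\Lambda(\tilde H)=0$ and $\tilde H-H=O(\eps^{n-2})$. As $n\ge3$,
 \[
  \tilde H_jv(X)e_1\longrightarrow z_\beta(x_jv)\,e_n .
 \]
 Also $u(X)e_n\to u(y^n)e_n$. Comparing \eqref{eq:derivs} with
 \eqref{eq:hbeta} and \eqref{eq:Phi}, we find
 \[
  p'(X)[\tilde H]e_1\longrightarrow h_\beta(y^n)\,e_n,\qquad
  \tfrac12\langle p''(X)[\tilde H]e_1,e_1\rangle
     \longrightarrow\Phi(\beta,\beta).
 \]
 Apply Lemma \ref{lem:hess} to $UAU^*$, $X$ and $\tilde H$ with
 $\delta=a_1/4$, and pass to the limit. This gives \eqref{eq:key}.
\end{proof}

%--------------------------

\section{Null Vectors and the Degree}
\label{sec:null}

Assume the hypotheses of Theorem \ref{thm:main}, with $\cC(A)$ convex
and not all of $\smatng$. There is nothing to prove if $d\le1$, so let
$d\ge2$ and $m=\lfloor d/2\rfloor$. Then $n\ge m+2\ge3$. Take $y^1$,
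$\Omega$ and $\kappa$ from Proposition \ref{prop:key}.

\begin{lemma}
 \label{lem:const}
 For all $y^2,\dots,y^{m+1}\in\Omega$ and $c^1,\dots,c^{m+1}\in\R^g$,
 the polynomial
 \[
  h=R_{y^{m+1},c^{m+1}}\cdots R_{y^1,c^1}p
 \]
 is constant as a function on $\R^g$.
\end{lemma}

\begin{proof}
 Fix $y\in\Omega$. Set $y^k=y$ for $m+2\le k\le n$, and set any
 remaining $c^k$ equal to $0$. Write
 $D=\langle\nabla h(y),y^1-y\rangle$, and define $\beta$ by
 \[
  \beta^{m+1}=-D\,c^{m+1},\qquad \beta^{m+2}=h(y)\,(y^1-y),
 \]
 with $\beta^k=0$ for all other $k$. By \eqref{eq:hbeta},
 \[
  h_\beta=-D\,h+h(y)\,R_{y,y^1-y}h,
 \]
 and so $h_\beta(y)=0$ by \eqref{eq:R}. Further, $z_\beta(x_jv)=0$
 unless $|v|\ge m$. A word contributing to $\Phi(\beta,\beta)$ would
 thus have length at least $2m+2>d$. Hence $\Phi(\beta,\beta)=0$.

 The positive semidefinite form \eqref{eq:key} therefore vanishes at
 $\beta$, so $\beta$ lies in its kernel. Since $h_\beta(y)=0$, this
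 says that $\Phi(\beta,\gamma)=0$ for every $\gamma$. Choose
 $\gamma=(y^1-y,0,\dots,0)$. Then
 $z_\gamma(x_i\tilde v)=(y^1-y)_i\,\tilde v(y^1)$, and
 \eqref{eq:hbeta}, \eqref{eq:Phi} and \eqref{eq:R} give
 \[
  0=\Phi(\beta,\gamma)=(R_{y,y^1-y}h_\beta)(y^1)
   =h_\beta(y^1)-h_\beta(y)=h_\beta(y^1).
 \]
 By \eqref{eq:R} again,
 $h_\beta(y^1)=-D\,h(y^1)+h(y)(h(y^1)-h(y))$. Thus
 \[
  h(y)^2=h(y^1)\big(h(y)-\langle\nabla h(y),y^1-y\rangle\big).
 \]
 This holds for every $y\in\Omega$, so it is an identity between
 commutative polynomials in $y$. If $y\mapsto h(y)$ had degree $k\ge1$,
 the left side would have degree $2k$ and the right side degree at most
 $k$.
\end{proof}

It remains to recover a coefficient of $p$ from the commutative
polynomial $h(y)$. This is the staircase argument from the theory of
polynomial identities \cite{AL}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Suppose $d\ge3$. Keep $y^1$ fixed. By \eqref{eq:omega}, the polynomial
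 $h$ of Lemma \ref{lem:const} satisfies
 \begin{equation}
  \label{eq:stair}
  h(y)=\sum_wp_w\sum u_{m+2}(y)\,c^{m+1}_{j_{m+1}}\,u_{m+1}(y^{m+1})
     \cdots c^1_{j_1}\,u_1(y^1),
 \end{equation}
 where the inner sum is over the factorizations
 $w=u_{m+2}x_{j_{m+1}}u_{m+1}\cdots x_{j_1}u_1$. Regard the right side
 as a commutative polynomial in the coordinates of $y$, of
 $y^2,\dots,y^{m+1}$, and of $c^1,\dots,c^{m+1}$. Since $\Omega$ is
 open, Lemma \ref{lem:const} shows that it does not involve $y$.

 Choose a word $w$ of length $d$ with $p_w\ne0$. Because
 $m+2\le d\le2m+1$, it has a factorization as above in which $u_1$ is
 empty, $u_{m+2}$ is a single letter, and each of $u_2,\dots,u_{m+1}$
 has length at most one. The resulting monomial in \eqref{eq:stair} has
 degree $d$ and involves $y$. Any factorized word contributing to this
 monomial has the same $j_1,\dots,j_{m+1}$ and the same
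 $u_2,\dots,u_{m+2}$. Its $u_1$ is empty, since no word of $p$ is
 longer than $d$. So the monomial has coefficient $p_w\ne0$, a
 contradiction.

 Hence $d=2$, and $p=\ell(x)+\sum P_{ij}x_ix_j$ with $P$ symmetric and
 nonzero. In this case \eqref{eq:Phi} and \eqref{eq:hbeta} read
 \[
  \Phi(\beta,\beta)=\langle P\beta^1,\beta^1\rangle,\qquad
  h_\beta=R_{y^1,\beta^1}p+\langle Pc^1,\beta^2\rangle .
 \]
 Choose $c^1$ with $Pc^1\ne0$. For any $\beta^1$ we can choose
 $\beta^2$ so that $h_\beta(y^n)=0$, and then \eqref{eq:key} gives
 $\langle P\beta^1,\beta^1\rangle\ge0$. Thus $P\succeq0$, and $p$ has
 the form \eqref{eq:quad}.
\end{proof}

\end{document}
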